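\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\gi}{\gamma_\infty}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp bound for finite groups with Engel sinks of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khukhro and Shumyatsky proved that if every minimal Engel sink of a finite group $G$ generates a subgroup of rank at most $r$, then the rank of the nilpotent residual $\gi(G)$ is bounded by some function of $r$. We determine the best possible function. It is $2r-s(r)$, where $s(r)$ is the number of ones in the binary expansion of $r$. More precisely, if $G/G'$ is generated by $t$ elements, then the rank of $\gi(G)$ is at most $\sum_{i=0}^{t-1}\lfloor r/2^i\rfloor$, and this bound is attained for all $r$ and $t$. The same bound holds for the ranks of Sylow subgroups, one prime at a time.
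\end{abstract}

\maketitle

\section{Introduction}

Write $[x,{}_ng]=[\dots[[x,g],g],\dots,g]$, with $g$ repeated $n$ times. An \emph{Engel sink} of an element $g$ of a group $G$ is a set which, for every $x\in G$, contains $[x,{}_ng]$ for all sufficiently large $n$. If $G$ is finite, then $g$ has a smallest Engel sink $\mathscr E(g)$, and we put
\[
E(g)=E_G(g)=\gen{\mathscr E(g)}.
\]
For a finite group $X$, let $d(X)$ be its minimal number of generators. Let $\rk(X)=\max_{Y\le X}d(Y)$ be its \emph{rank}, and let $\rk_p(X)$ be the rank of a Sylow $p$-subgroup of $X$. The \emph{nilpotent residual} $\gi(X)$ is the smallest normal subgroup with nilpotent quotient.

\subsection*{Previous results}
Khukhro and Shumyatsky \cite{KS} proved that if $G$ is finite and $\rk E(g)\le r$ for all $g\in G$, then $\rk\gi(G)$ is bounded by a function of $r$. They do not specify the function.

Acciarri, Shumyatsky and Silveira \cite{ASS} extended this to groups with a coprime action of an elementary abelian group $A$ of order $q^2$. They impose the hypothesis only on the fixed points of nontrivial elements of $A$, and obtain a bound in terms of $r$ and $q$. Other hypotheses on fixed points are treated in \cite{KS23}, the cardinality of a single sink in \cite{KS26}, and related rank conditions for coprime actions in \cite{AGKS}. To our knowledge, no explicit bound for $\rk\gi(G)$ in terms of $r$ has been published.

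Precise results are known for the analogous problem in vector spaces. Guralnick and Mar\'oti \cite{GM} showed that, on a module $V$ without trivial composition factors, the average dimension of the fixed spaces of the elements of a finite group is at most $\frac12\dim V$. For elementary abelian $2$-groups acting in odd characteristic the problem is one about binary codes. There the \emph{antiGriesmer bound} \cite{CX,ZCLL} says that a binary linear code of dimension $t$ and maximum weight $r$, with no zero coordinate, has length at most
\[
f_t(r):=\sum_{i=0}^{t-1}\Big\lfloor \frac r{2^i}\Big\rfloor .
\]

\subsection*{New results}
We show that this same function is the exact answer to the Engel sink problem for arbitrary finite groups. Throughout, $r\ge0$ and $t\ge1$ are integers, and $s(r)$ is the sum of the binary digits of $r$. By Legendre's formula, $f_t(r)\le 2r-s(r)$, with equality when $2^t>r$.

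\begin{mainthm}\label{A}
Let $G$ be a finite group such that $\rk E(g)\le r$ for all $g\in G$. Then
\[
\rk\gi(G)\le 2r-s(r).
\]
More precisely, if $d(G/G')\le t$, then $\rk\gi(G)\le f_t(r)$. Both bounds are attained, for all $r$ and $t$.
\end{mainthm}

In particular, $\rk\gi(G)\le 2r-1$ for $r\ge1$. We deduce Theorem~\ref{A} from a local theorem, whose hypothesis concerns only one prime.

\begin{mainthm}\label{B}
Let $p$ be a prime and $G$ a finite group with $d(G/G')\le t$. If $\rk_pE(g)\le r$ for all $g\in G$, then
\[
\rk_p\gi(G)\le f_t(r)\le 2r-s(r).
\]
For every odd $p$, the bound $f_t(r)$ is attained for all $r$ and $t$.
\end{mainthm}

The method also gives a sharp form of \cite[Proposition~2.1(b)]{KS}, which is the case of the next statement where $H$ is a $p$-group, with an unspecified bound.

\begin{maincor}\label{C}
Let a finite group $A$ with $d(A)\le t$ act on a finite group $H$ of coprime order. If $\rk_p[H,a]\le r$ for all $a\in A$, then $\rk_p[H,A]\le f_t(r)$. This is sharp for every odd $p$.
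\end{maincor}

An infinite group has rank at most $r$ if all its finitely generated subgroups are $r$-generated. For profinite groups, subgroups are understood to be closed and generation to be topological.

\begin{maincor}\label{D}
Let $G$ be a profinite (respectively, locally finite) group in which every element has an Engel sink contained in a subgroup of rank at most $r$. Then $G$ has a normal subgroup of rank at most $2r-s(r)$ with pronilpotent (respectively, locally nilpotent) quotient.
\end{maincor}

\subsection*{Method}
There are two obstacles to arguing as in a vector space. Rank is not additive in extensions, and the subgroups $E(g)$ need not normalize one another.

We handle the first by a halving inequality for ranks (Proposition~\ref{halving}). It combines a lemma on three normal subgroups of a $p$-group with a relative form of Scott's inequality \cite{Sc}. The idea of averaging Scott's inequality appears in \cite{GM}. We handle the second, for soluble groups, by using a system normalizer to find enough normal subgroups of $\gi(G)$ inside the subgroups $E(g)$. The general case reduces to the soluble one because a single $E(g)$ can be made to contain the last term of the derived series (Lemma~\ref{perfect}).

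Beyond textbook material, we use only Theorems~\ref{GT} and~\ref{Lu} below. The latter depends on the classification of finite simple groups, and is needed only to pass from Theorem~\ref{B} to Theorem~\ref{A}.

\section{Preliminaries}

All groups are finite, except in Corollary~\ref{D}. We write $U^X$ for the subgroup generated by the $X$-conjugates of $U$. As usual, $O^p(X)$ is the smallest normal subgroup of $X$ whose quotient is a $p$-group. It is generated by the $p'$-elements of $X$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Rank does not increase on passing to sections, and $\rk X\le\rk N+\rk(X/N)$ for $N\trianglelefteq X$. Both $d$ and $\rk$ are additive on direct products of $p$-groups. If $X$ is abelian, then $\rk X=d(X)$.
\item[(F2)] If $X,Y\trianglelefteq R$ and $P$ is a Sylow $p$-subgroup of $R$, then $P\cap XY=(P\cap X)(P\cap Y)$ and $O^p(XY)=O^p(X)O^p(Y)$.
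\item[(F3)] If $A$ acts on $X$ and $B,C\le A$, then $[X,B]$ is a $B$-invariant normal subgroup of $X$, and $[X,\gen{B,C}]=[X,B][X,C]$. Also $[X,a]=[X,\gen a]$ for $a\in A$.
\item[(F4)] If $A$ acts on $X$ and $(|A|,|X|)=1$, then $X=C_X(A)[X,A]$ and $[[X,A],A]=[X,A]$.
\end{itemize}

The sink $\mathscr E(g)$ is the set of periodic points of the map $x\mapsto[x,g]$. It therefore equals $\{[x,{}_ng]:x\in G\}$ for all large $n$. Consequently
\begin{equation}\label{sections}
E_H(g)\le E_G(g)\quad(g\in H\le G),\qquad E_{G/N}(gN)=E_G(g)N/N\quad(N\trianglelefteq G).
\end{equation}
So a bound on all the numbers $\rk E(g)$, or on all the numbers $\rk_pE(g)$, is inherited by sections of $G$.

\begin{theorem}[Guralnick and Tracey {\cite[Theorem~1.4]{GT}}]\label{GT}
If $\alpha$ is an automorphism of a finite group $Y$ with $[Y,\alpha]=Y$, then $Y=\gen{[y,{}_n\alpha]:y\in Y}$ for every $n\ge1$.
\end{theorem}

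The next result is due to Lucchini \cite[Theorem~3 and Corollary~4]{Lu}. This formulation is recorded in \cite[proof of Theorem~2.1(ii)]{CK}.

\begin{theorem}[Lucchini]\label{Lu}
Let $X$ be a finite group and $m=\max_p\rk_pX$. Then $\rk X\le m+1$. If equality holds, then $X$ has a section $V\rtimes\gen y$, where $V$ is an elementary abelian $p$-group of rank $m$ for some prime $p$, and $y$ acts on $V$ as a scalar different from $1$.
\end{theorem}

\begin{lemma}\label{sub}
Let $g\in G$.
\begin{itemize}
\item[(a)] $E(g)$ contains every $g$-invariant subgroup $Y$ with $[Y,g]=Y$.
\item[(b)] If $X\le G$ and $X=(X\cap E(g))^X$, then $X\le E(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from Theorem~\ref{GT}.

For (b), put $G_0=G$ and $G_{i+1}=[G_i,g]\trianglelefteq G_i$. The term at which this series stabilizes contains $\mathscr E(g)$, and it lies in $E(g)$ by (a). So it equals $E(g)$, and $E(g)$ is subnormal in $G$. Hence $X\cap E(g)$ is subnormal in $X$. If it were proper, it would lie in a proper normal subgroup of $X$, contrary to the hypothesis.
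\end{proof}

\begin{lemma}\label{perfect}
Let $S$ be the last term of the derived series of $G$. Every coset of $S$ in $G$ contains an element $g$ with $S\le E(g)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$ and may assume $S\ne1$. Let $N\le S$ be a minimal normal subgroup of $G$. By induction and \eqref{sections}, the given coset contains an element $g$ such that $S\le E(h)N$ for all $h\in gN$.

Suppose that $N$ is abelian. Since $S=(S\cap E(g))N$, the quotient of $S$ by $(S\cap E(g))^S$ is abelian. As $S$ is perfect, this quotient is trivial, and $S\le E(g)$ by Lemma~\ref{sub}(b).

Now suppose that $N=T_1\times\dots\times T_k$ with the $T_i$ nonabelian simple. Let $I$ be the set of indices $i$ such that $g$ centralizes $T_i$. Choose $1\ne z_i\in T_i$ for $i\in I$, and put $h=g\prod_{i\in I}z_i$. Then $h$ acts as $z_i$ on $T_i$ for $i\in I$, and as $g$ on $\prod_{j\notin I}T_j$. So $h$ centralizes none of the factors.

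The $h$-invariant normal subgroup $[N,h]$ of $N$ is a product of some of the factors. The product $N_0$ of the remaining factors is also $h$-invariant, so $[N_0,h]\le N_0\cap[N,h]=1$. Hence $N_0=1$. Thus $N=[N,h]\le E(h)$ by Lemma~\ref{sub}(a), and $S\le E(h)N=E(h)$.
\end{proof}

\section{Two inequalities}

The first inequality compares ranks, with an error term that involves only numbers of generators.

\begin{lemma}\label{three}
Let $Q_1,Q_2,Q_3$ be normal subgroups of a $p$-group $Q$ such that $Q_iQ_j=Q$ whenever $i\ne j$. Then
\[
\rk(Q/Q_1)+\rk(Q/Q_2)\le\rk Q_3+\sum_{i=1}^3d(Q/Q_i)-d(Q).
\]
\end{lemma}

\begin{proof}
Put $n=d(Q)$, $w_i=d(Q/Q_i)$ and $I=Q_1\cap Q_2$, and let $\Phi$ be the Frattini subgroup of $Q$. Since $Q/I\cong Q/Q_1\times Q/Q_2$, the subspace $I\Phi/\Phi$ of $Q/\Phi$ has dimension $n-w_1-w_2$. Let $J/\Phi$ be a complement to it. Then $J\trianglelefteq Q$, $IJ=Q$ and $I\cap J=I\cap\Phi$. Hence
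\[
\bar Q:=Q/(I\cap\Phi)\cong Q/I\times Q/J\cong Q/Q_1\times Q/Q_2\times(\mathbb Z/p\mathbb Z)^{n-w_1-w_2},
\]
and so
\[
\rk\bar Q=\rk(Q/Q_1)+\rk(Q/Q_2)+n-w_1-w_2 .
\]

Both $Q_1$ and $Q_2$ map onto $Q/Q_3$, so $Q'\le[Q_1,Q_2]Q_3\le(I\cap\Phi)Q_3$. The quotient of $\bar Q$ by the image of $Q_3$ is therefore abelian. It is generated by $w_3$ elements, so it has rank at most $w_3$. Thus $\rk\bar Q\le\rk Q_3+w_3$, and the lemma follows.
\end{proof}

For a module $W$ and a group $X$ acting on it, let $C_W(X)$ be the fixed subspace. For $C=1$, the next lemma is a special case of Scott's inequality \cite{Sc}.

\begin{lemma}\label{scott}
Let $B=\gen{C,a,b}$ be a $p'$-group, where $C\le B$ and $a,b\in B$. Put $C_1=\gen{C,a}$, $C_2=\gen{C,b}$ and $C_3=\gen{C,ab}$. If $W$ is a finite-dimensional $\F_pB$-module with $C_W(B)=0$, then
\[
\sum_{i=1}^3\dim C_W(C_i)\le\dim C_W(C).
\]
\end{lemma}

\begin{proof}
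Since $p\nmid|B|$, the Brauer character $\chi$ of $W$ is an ordinary character, and $\dim C_W(X)=|X|^{-1}\sum_{x\in X}\chi(x)$ for all $X\le B$. We may therefore replace $W$ by a right $\mathbb CB$-module affording $\chi$. Fix a $B$-invariant positive definite Hermitian form $(\ ,\ )$ on it.

The three spaces $C_W(C_i)$ lie in $C_W(C)$, so it suffices to show that their sum is direct. Let $u\in C_W(C_1)$ and $v\in C_W(C_2)$, and suppose that $u+v\in C_W(C_3)$. Then $(u+v)a=(u+v)b^{-1}$, that is,
\[
va-v=ub^{-1}-u.
\]
The right side is orthogonal to $v$, because $(ub^{-1},v)=(u,vb)=(u,v)$. Hence $(va,v)=(v,v)$, and so $(va-v,va-v)=0$. Thus $va=v$, and then $ub^{-1}=u$. Both $u$ and $v$ are now fixed by $B$, so $u=v=0$.
\end{proof}

\section{The halving inequality}

In this section we work in the following setting.

\begin{setting}\label{set}
A group $D$ acts on a group $R$ and leaves invariant a Sylow $p$-subgroup $P$ of $R$. The group $D$ is the direct product of a $p$-group and a $p'$-group, and $x\mapsto x^*$ denotes the projection onto the $p'$-factor. To each subgroup $C\le D$ is assigned a $C$-invariant normal subgroup $L(C)$ of $R$, in such a way that
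\[
L(1)=1,\qquad L(\gen{B,C})=L(B)L(C)\quad\text{for all }B,C\le D.
\]
We define
\[
K(C)=O^p(L(C)),\qquad M(C)=(P\cap K(C))\,[P,C^*].
\]
\end{setting}

Note that $C^*\le C$, since $x^*$ is a power of $x$. The subgroup $K(C)$ is $C$-invariant and normal in $R$, and $M(C)$ is normal in $P$. We have $M(1)=1$, and (F2) and (F3) give
\begin{equation}\label{join}
K(\gen{B,C})=K(B)K(C),\qquad M(\gen{B,C})=M(B)M(C).
\end{equation}
In particular, $K$ and $M$ preserve inclusions.

\begin{proposition}\label{halving}
Let $C\le D$ and $a,b\in D$. Put $C_1=\gen{C,a}$, $C_2=\gen{C,b}$, $C_3=\gen{C,ab}$ and $B=\gen{C,a,b}$. Then
\[
\rk\big(M(B)/M(C_1)\big)+\rk\big(M(B)/M(C_2)\big)\le\rk\big(M(C_3)/M(C)\big).
\]
\end{proposition}

\begin{proof}
Any two of $C_1,C_2,C_3$ generate $B$. By \eqref{join}, Lemma~\ref{three} applies to $Q=M(B)/M(C)$ and $Q_i=M(C_i)/M(C)$. So it suffices to prove that $\sum_{i=1}^3d(Q/Q_i)\le d(Q)$.

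Put $C_0=C$. For $0\le i\le3$, let $\Lambda_i$ be the space of homomorphisms $M(B)\to\F_p$ that vanish on $M(C_i)$. Then $\Lambda_i\le\Lambda_0$, and the required inequality is
\begin{equation}\label{goal}
\sum_{i=1}^3\dim\Lambda_i\le\dim\Lambda_0 .
\end{equation}
Let $Z=P\cap K(B)$, and let $W$ be the space of homomorphisms $M(B)\to\F_p$ that vanish on $Z$. We prove the inequality separately inside $W$ and modulo $W$.

\smallskip
\emph{Step 1: inside $W$.} The $p'$-group $B^*$ acts on $\bar P=P/Z$. For $X\le B$ we have $P\cap K(X)\le Z$, so the image of $M(X)$ in $\bar P$ is $[\bar P,X^*]$. In particular, $\bar M:=M(B)/Z=[\bar P,B^*]$, and $W=\Hom(\bar M,\F_p)$ is an $\F_pB^*$-module. By (F4),
\[
[\bar P,X^*]=[[\bar P,X^*],X^*]\le[\bar M,X^*]\le[\bar P,X^*].
\]
So the image of $M(X)$ equals $[\bar M,X^*]$. Therefore an element of $W$ vanishes on $M(X)$ if and only if it is fixed by $X^*$. Thus $C_W(B^*)=0$ and $W\cap\Lambda_i=C_W(C_i^*)$. Lemma~\ref{scott}, applied to $B^*=\gen{C^*,a^*,b^*}$, gives
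\begin{equation}\label{inside}
\sum_{i=1}^3\dim(W\cap\Lambda_i)\le\dim(W\cap\Lambda_0).
\end{equation}

\smallskip
\emph{Step 2: modulo $W$.} Write $K_i=K(C_i)$. Both $K_1$ and $K_2$ map onto $K(B)/K_3$, and $[K_1,K_2]\le K_1\cap K_2$. Hence $K(B)/(K_1\cap K_2)K_3$ is abelian. It is generated by $p'$-elements, so it is a $p'$-group. By (F2),
\begin{equation}\label{Z}
Z=P\cap(K_1\cap K_2)K_3=(P\cap K_1\cap K_2)(P\cap K_3).
\end{equation}

Suppose that $\lambda_i\in\Lambda_i$ for $i=1,2,3$ and that $\lambda_1+\lambda_2+\lambda_3\in W$. The maps $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2+\lambda_3$ all vanish on $P\cap K_1\cap K_2$, so $\lambda_3$ does too. Also $\lambda_3$ vanishes on $P\cap K_3\le M(C_3)$. By \eqref{Z}, $\lambda_3\in W$. This argument is symmetric in the three indices, so $\lambda_1,\lambda_2\in W$ as well.

Thus addition induces an injective linear map
\[
\bigoplus_{i=1}^3\Lambda_i/(W\cap\Lambda_i)\longrightarrow\Lambda_0/(W\cap\Lambda_0).
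\]
Together with \eqref{inside}, this proves \eqref{goal}.
\end{proof}

\begin{proposition}\label{average}
In Setting~\ref{set}, suppose that $d(D)\le t$ and that $\rk M(\gen x)\le r$ for all $x\in D$. Then there is $a\in D$ such that
\[
\rk\big(M(D)/M(\gen a)\big)\le f_t(r)-r.
\]
\end{proposition}

\begin{proof}
Let $k\ge2$, and let $B\le D$ with $d(B)\le k$. We claim that $B$ has a subgroup $C$ with
\begin{equation}\label{step}
d(C)\le k-1,\qquad \rk\big(M(B)/M(C)\big)\le\lfloor r/2^{k-1}\rfloor .
\end{equation}

Let $\Omega$ be the nonempty set of $k$-tuples $\mathbf x=(x_1,\dots,x_k)$ that generate $B$. For $1\le j\le k$ put
\[
\rho_j(\mathbf x)=\rk\big(M(\gen{x_1,\dots,x_j})/M(\gen{x_1,\dots,x_{j-1}})\big),
\]
and let $\delta_j$ be the mean of $\rho_j$ over $\Omega$. By hypothesis, $\delta_1\le r$.

Fix $j<k$. Let $\sigma$ interchange the entries $x_j$ and $x_{j+1}$ of a tuple, and let $\tau$ replace the entry $x_j$ by $x_jx_{j+1}$. Both are permutations of $\Omega$. Proposition~\ref{halving}, applied to the subgroup $\gen{x_1,\dots,x_{j-1}}$ and the elements $x_j,x_{j+1}$, says that
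\[
\rho_{j+1}(\mathbf x)+\rho_{j+1}(\sigma\mathbf x)\le\rho_j(\tau\mathbf x).
\]
Averaging over $\Omega$ gives $2\delta_{j+1}\le\delta_j$. Hence $\delta_k\le r/2^{k-1}$. Since $\rho_k$ takes integer values, some $\mathbf x\in\Omega$ has $\rho_k(\mathbf x)\le\lfloor r/2^{k-1}\rfloor$. Then $C=\gen{x_1,\dots,x_{k-1}}$ satisfies \eqref{step}.

Applying the claim for $k=t,t-1,\dots,2$, we obtain subgroups $D=B_t\ge B_{t-1}\ge\dots\ge B_1=\gen a$ with $\rk(M(B_k)/M(B_{k-1}))\le\lfloor r/2^{k-1}\rfloor$. By (F1),
\[
\rk\big(M(D)/M(\gen a)\big)\le\sum_{k=2}^t\lfloor r/2^{k-1}\rfloor=f_t(r)-r.\qedhere
\]
\end{proof}

\section{Soluble groups}\label{sol}

In this section $G$ is soluble, $R=\gi(G)$ and $d(G/G')\le t$. We construct an instance of Setting~\ref{set} inside $G$.

Choose a Sylow basis $\{G_q\}$ of $G$, that is, a family of pairwise permutable Sylow subgroups, one for each prime $q$. By P.~Hall's theory, the system normalizer $\bigcap_qN_G(G_q)$ is nilpotent and maps onto $G/R$; see \cite[\S9.2]{Ro}. Since $G/R$ is nilpotent, $d(G/R)=d(G/G')\le t$. We can therefore choose a subgroup $D$ of the system normalizer such that
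\[
G=RD,\qquad d(D)\le t.
\]
For $C\le D$, let $C_{q'}$ be the Hall $q'$-subgroup of $C$. It is the image of $C$ under the projection of the nilpotent group $D$ onto $D_{q'}$.

For each prime $q$ put
\[
R_q=R\cap G_q,\qquad R_{q'}=R\cap\prod_{\ell\ne q}G_\ell,\qquad T_q=N_{R_q}(R_{q'}).
\]
Then $R_q$ is a Sylow $q$-subgroup and $R_{q'}$ is a Hall $q'$-subgroup of $R$, so $R=R_{q'}R_q$. All three subgroups are normalized by $D$. The Frattini argument for the Hall subgroup $R_{q'}$ of $O^q(R)$ gives $R=O^q(R)N_R(R_{q'})$. Dedekind's law gives $N_R(R_{q'})=R_{q'}T_q$. Hence
\begin{equation}\label{cover}
R=O^q(R)\,T_q .
\end{equation}

For $C\le D$ define
\[
L(C)=\prod_q\,[T_q,C_{q'}]^R .
\]
This is a $C$-invariant normal subgroup of $R$. Clearly $L(1)=1$, and $L(\gen{B,C})=L(B)L(C)$ by (F3).

\begin{lemma}\label{LD}
$L(D)=R$.
\end{lemma}

\begin{proof}
The subgroup $L(D)$ is normal in $RD=G$. If $L(D)<R$, choose a chief factor $R/Y$ of $G$ with $L(D)\le Y$. It is an elementary abelian $q$-group for some prime $q$.

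By \eqref{cover}, $R=YT_q$. Since $[T_q,D_{q'}]\le Y$, the group $D_{q'}$ centralizes $R/Y$. So does $R$. Hence $G$ induces a $q$-group of automorphisms on the irreducible $\F_qG$-module $R/Y$, and therefore acts trivially on it. This contradicts $[R,G]=R$.
\end{proof}

\begin{lemma}\label{LE}
Let $a\in D$. Then $[R_q,\gen a_{q'}]\le E(a)$ for every prime $q$, and $L(\gen a)\le E(a)$.
\end{lemma}

\begin{proof}
Fix $q$, and put $A=\gen a_{q'}$ and $Y=[R_q,A]$. The subgroup $Y$ is $a$-invariant, and by (F4) we have $Y=[Y,A]\le[Y,a]\le Y$. So $Y\le E(a)$ by Lemma~\ref{sub}(a).

Now put $U=[T_q,A]$ and $X=U^R$. We must show that $X\le E(a)$. Since $U\le Y\trianglelefteq R_q$, we have
\[
U^{R_q}\le X\cap Y\le X\cap E(a).
\]
The $q$-group $U\le T_q$ normalizes $R_{q'}$. By (F4),
\[
R_{q'}=C_{R_{q'}}(U)[R_{q'},U]\le C_R(U)X.
\]
As $X\trianglelefteq R$, it follows that $R=R_{q'}R_q=C_R(U)R_qX$. So every $R$-conjugate of $U$ has the form $U^{yx}$ with $y\in R_q$ and $x\in X$. Therefore $X=(U^{R_q})^X=(X\cap E(a))^X$, and $X\le E(a)$ by Lemma~\ref{sub}(b).
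\end{proof}

\begin{proposition}\label{soluble}
Suppose that $\rk_pE(g)\le r$ for all elements $g$ of the soluble group $G$. Then there are an element $a\in G$, a Sylow $p$-subgroup $P$ of $R$ and a normal subgroup $M_0$ of $P$ such that
\[
M_0\le E(a),\qquad \rk(P/M_0)\le f_t(r)-r.
\]
\end{proposition}

\begin{proof}
The data $D$, $R$, $P=R_p$ and $L$ satisfy Setting~\ref{set}, with $C^*=C_{p'}$. By Lemma~\ref{LE}, for each $x\in D$ the $p$-group $M(\gen x)$ lies in $E(x)$. So it has rank at most $r$.

We check that $M(D)=P$. By Lemma~\ref{LD}, $K(D)=O^p(R)$. Since $P$ maps onto $R/O^p(R)$ and $[P,D_{p'}]\trianglelefteq P$, the subgroup $O^p(R)[P,D_{p'}]$ is normal in $R$. It contains $[T_p,D_{p'}]$, and it contains $T_q$ for all $q\ne p$. Hence it contains $L(D)=R$. Intersecting with $P$ gives
\[
P=(P\cap O^p(R))[P,D_{p'}]=M(D).
\]
Now take $a$ as in Proposition~\ref{average}, and put $M_0=M(\gen a)$.
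\end{proof}

\section{Proofs of the main results}

In the next two proofs, $R=\gi(G)$ and $S$ is the last term of the derived series of $G$. Bars denote images in the soluble group $\bar G=G/S$. We have $S\le R$, $\bar R=\gi(\bar G)$ and $\bar G/\bar G'\cong G/G'$.

\begin{proof}[Proof of the bound in Theorem~\ref{B}]
By \eqref{sections}, Proposition~\ref{soluble} applies to $\bar G$. It gives an element $\bar a$, a Sylow $p$-subgroup $\bar P$ of $\bar R$, and $\bar M_0\trianglelefteq\bar P$ such that $\bar M_0\le E_{\bar G}(\bar a)$ and $\rk(\bar P/\bar M_0)\le f_t(r)-r$.

By Lemma~\ref{perfect}, $\bar a$ has a preimage $g$ with $S\le E(g)$. By \eqref{sections}, $E(g)$ is then the full preimage of $E_{\bar G}(\bar a)$. Let $P$ be a Sylow $p$-subgroup of $R$ that maps onto $\bar P$, and let $M_0$ be the preimage of $\bar M_0$ in $P$. Then $M_0$ is a $p$-subgroup of $E(g)$, and $P/M_0\cong\bar P/\bar M_0$. Therefore
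\[
\rk P\le\rk M_0+\rk(P/M_0)\le r+(f_t(r)-r)=f_t(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{A}]
It suffices to show that $\rk R\le f_t(r)$ when $d(G/G')\le t$. Put $m=\max_p\rk_pR$. By Theorem~\ref{B}, $m\le f_t(r)$.

\emph{Case $t=1$.} Apply Section~\ref{sol} to $\bar G$. The group $D=\gen{\bar a}$ is cyclic, so $\bar R=L(D)\le E_{\bar G}(\bar a)$ by Lemmas~\ref{LD} and~\ref{LE}. By Lemma~\ref{perfect}, $R\le E(g)$ for a suitable preimage $g$ of $\bar a$. Hence $\rk R\le r=f_1(r)$.

\emph{Case $r=0$.} Here $m=0$, so $R=1$.

\emph{Case $r=1$.} Every $E(g)$ is cyclic, and it is subnormal by the proof of Lemma~\ref{sub}. So every $E(g)$ lies in the Fitting subgroup $F(G)$. Then $G/F(G)$ is an Engel group, and so it is nilpotent by Zorn's theorem \cite[12.3.4]{Ro}. Thus $R\le F(G)$ is nilpotent, and $\rk R=m\le f_t(r)$.

\emph{Case $t\ge2$ and $r\ge2$.} Here $f_t(r)\ge r+1$. If $\rk R\le m$, we are done. Otherwise, by Theorem~\ref{Lu}, $\rk R=m+1$ and $G$ has a section $V\rtimes\gen y$, where $V$ is elementary abelian of rank $m$ and $y$ acts as a scalar different from $1$. The map $v\mapsto[v,y]$ is a permutation of $V$, so $V$ lies in the Engel sink of $y$ in this section. By \eqref{sections}, $m\le r$. Hence $\rk R\le r+1\le f_t(r)$.
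\end{proof}

\begin{proof}[Proof of the bound in Corollary~\ref{C}]
We may assume that $p$ divides $|H|$, so that $A$ is a $p'$-group. By coprimality, $H$ has an $A$-invariant Sylow $p$-subgroup $P$. Setting~\ref{set} holds with $D=A$, $R=H$ and $L(C)=[H,C]$. For $a\in A$ we have $M(\gen a)\le P\cap[H,a]$, so $\rk M(\gen a)\le r$. By Proposition~\ref{average} and (F1), $\rk M(A)\le f_t(r)$.

Put $N=[H,A]$. We have $N=O^p(N)(P\cap N)$, and $N=[N,A]$ by (F4). Hence $N=O^p(N)[P\cap N,A]$. So the Sylow $p$-subgroup
\[
P\cap N=(P\cap O^p(N))[P\cap N,A]
\]
of $N$ lies in $M(A)$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C}]
The examples correspond to concatenations of binary simplex codes. Let $p$ be an odd prime, and let $A$ be elementary abelian of order $2^t$ with basis $e_1,\dots,e_t$. For $1\le j\le t$, let $V_j$ be the direct sum of the $2^j-1$ nontrivial one-dimensional $\F_pA$-modules on which $e_{j+1},\dots,e_t$ act trivially. Then $\dim[V_j,a]\in\{0,2^{j-1}\}$ for every $a\in A$, and $\dim[V_j,e_1]=2^{j-1}$.

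Write $r=\sum_{j=1}^tm_j2^{j-1}$, with $m_j\in\{0,1\}$ for $j<t$ and $m_t\ge0$. Put
\[
V=\bigoplus_{j=1}^tV_j^{\oplus m_j},\qquad G=V\rtimes A.
\]
Then $\max_{a\in A}\dim[V,a]=r$. For $0\le i<t$ we have $\lfloor r/2^i\rfloor=\sum_{j>i}m_j2^{j-1-i}$. Summing over $i$ gives
\[
f_t(r)=\sum_{j=1}^tm_j(2^j-1)=\dim V.
\]

Since $[V,A]=V$, we have $\gi(G)=G'=V$ and $d(G/G')=t$. Let $g=va$ with $v\in V$ and $a\in A$. Every commutator $[x,g]$ lies in $V$. On $V$, the map $u\mapsto[u,g]$ is the linear map $a-1$, which satisfies $(a-1)^2=-2(a-1)$. Hence $E(g)=[V,a]$.

So all the subgroups $E(g)$ have rank at most $r$, while the $p$-group $\gi(G)=[V,A]$ has rank $f_t(r)$. Choosing $t$ with $2^t>r$ gives rank $2r-s(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Let $G$ be profinite, and let $R$ be the intersection of the terms of its closed lower central series. For every open normal subgroup $N$, the image in $G/N$ of an Engel sink of $g$ is an Engel sink of $gN$. By Theorem~\ref{A}, $RN/N=\gi(G/N)$ has rank at most $2r-s(r)$. The rank of $R$ is the supremum of the ranks of these quotients, and $G/R$ is pronilpotent.

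Let $G$ be locally finite. Theorem~\ref{A} applies to every finite subgroup $F$ of $G$. The subgroups $\gi(F)$ form a directed family that is invariant under conjugation. Their union $R$ is therefore a normal subgroup of rank at most $2r-s(r)$. Every $FR/R$ is nilpotent, so $G/R$ is locally nilpotent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKS} C.~Acciarri, R.~M.~Guralnick, E.~Khukhro and P.~Shumyatsky, \emph{Rank type conditions on commutators in finite groups}, arXiv:2404.14599.

\bibitem{ASS} C.~Acciarri, P.~Shumyatsky and D.~San\c c\~ao da Silveira, \emph{Engel sinks of fixed points in finite groups}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1809.02733.

\bibitem{CX} H.~Chen and C.~Xie, \emph{Linear codes from projective linear anticodes revisited}, arXiv:2406.07112.

\bibitem{CK} M.~Conte and B.~Klopsch, \emph{Finite axiomatizability of the rank and the dimension of a pro-$\pi$ group}, arXiv:2304.02504.

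\bibitem{GM} R.~M.~Guralnick and A.~Mar\'oti, \emph{Average dimension of fixed point spaces with applications}, Adv. Math. \textbf{226} (2011), 298--308.

\bibitem{GT} R.~M.~Guralnick and G.~Tracey, \emph{On the generalized Fitting height and insoluble length of finite groups}, Bull. London Math. Soc. \textbf{52} (2020), 924--931; arXiv:1910.04692.

\bibitem{KS} E.~I.~Khukhro and P.~Shumyatsky, \emph{Finite groups with Engel sinks of bounded rank}, Glasgow Math. J. \textbf{60} (2018), 695--701; arXiv:1707.04187. (Numbering follows the arXiv version.)

\bibitem{KS23} E.~I.~Khukhro and P.~Shumyatsky, \emph{Finite groups with a soluble group of coprime automorphisms whose fixed points have bounded Engel sinks}, Algebra i Logika \textbf{62} (2023), 114--134; arXiv:2301.12397.

\bibitem{KS26} E.~I.~Khukhro and P.~Shumyatsky, \emph{On finite groups containing an element whose Engel sink is small}, arXiv:2605.08607.

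\bibitem{Lu} A.~Lucchini, \emph{A bound on the presentation rank of a finite group}, Bull. London Math. Soc. \textbf{29} (1997), 389--394.

\bibitem{Ro} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Sc} L.~L.~Scott, \emph{Matrices and cohomology}, Ann. of Math. (2) \textbf{105} (1977), 473--492.

\bibitem{ZCLL} G.~Zhang, B.~Chen, L.~Lin and H.~Liu, \emph{Improved antiGriesmer bounds for linear anticodes and applications}, arXiv:2511.02519.

\end{thebibliography}

\end{document}
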